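\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\xs}{\bm{x}_\star}
\newcommand{\Xs}{\mathsf{X}_\star}
\newcommand{\va}{\bm{a}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vr}{\bm{r}}
\newcommand{\vs}{\bm{s}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\newcommand{\mY}{\bm{Y}}
\newcommand{\mW}{\bm{W}}
\newcommand{\mP}{\bm{P}}
\newcommand{\mR}{\bm{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
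\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pc}{\overset{\mathbb{P}}{\longrightarrow}}
\newcommand{\wc}{\overset{W_2}{\longrightarrow}}
\newcommand{\mmse}{\mathsf{mmse}_\pi}
\newcommand{\dmmse}{\mathsf{dmmse}_\pi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\plim}{plim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\title{A Short Proof of the Optimality of Approximate Message Passing\\ for Spiked Matrix Models with Rotationally Invariant Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dudeja, Liu and Ma proved that, for a rank-one signal in rotationally invariant noise, a particular orthogonal approximate message passing (OAMP) algorithm has the smallest asymptotic mean squared error among iterative algorithms with the same number of iterations. We give a short, self-contained proof of their theorem under the same assumptions. We run OAMP alongside an arbitrary competitor and check one covariance identity per iteration. It shows that, given the side information, the current OAMP iterate is asymptotically a sufficient statistic for everything the two algorithms have computed. The proof uses no polynomial approximation of the denoisers and no optimization over algorithms, and it derives the required state evolution directly from the symmetry of the observed matrix. It also shows that the excess error of the competitor equals its squared distance from the OAMP estimate.
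\end{abstract}

\tableofcontents

\section{Introduction}
In the spiked matrix model, an unknown vector $\xs\in\R^N$ is to be estimated from
\begin{equation}\label{eq:model}
\mY=\frac{\theta}{N}\,\xs\xs^\top+\mW,
\end{equation}
where $\theta\ge 0$ and $\mW$ is a symmetric noise matrix. This paper is about the best accuracy that an iterative algorithm can reach in $t$ iterations, with $t$ fixed and $N\to\infty$.

\paragraph*{Wigner Noise Model} For Gaussian noise, Celentano, Montanari and Wu \cite{CMW} showed that Bayes approximate message passing (AMP) is optimal among first-order methods. Montanari and Wu \cite{MWu} simplified the proof. They reduce a first-order method to an orthogonalized AMP algorithm and then minimize the error over such algorithms. Related lower bounds hold for polynomial estimators \cite{MWein,FJSW}.

\paragraph*{Rotationally Invariant Noise Model} Suppose instead that $\mW$ has Haar eigenvectors and a general spectrum. Spectral estimators for this model were analyzed in \cite{BGN} and AMP algorithms in \cite{Fan}. Barbier et al.\ \cite{BCMS} found that it pays to apply a nonlinear function to the eigenvalues of $\mY$. Dudeja, Liu and Ma \cite{DLM} then designed an algorithm of the orthogonal AMP type \cite{MaPing,RSF} and proved that it is optimal, even when competitors may multiply by any continuous function of $\mY$ at each step. Their proof has two parts.
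\begin{itemize}
\item \emph{State Evolution.} The matrix denoisers are approximated by polynomials, the recursion is rewritten in terms of $\mW$, and a state evolution theorem from \cite{DSL} is applied.
\item \emph{Optimization over Algorithms.} The competitor is approximated by a ``lifted'' algorithm that uses powers of $\mY$ up to degree $D$. The best lifted algorithm is found through a formula for its effective signal-to-noise ratio (SNR) and a greedy argument based on monotonicity. Its error is then shown to converge to that of OAMP as $D\to\infty$.
\end{itemize}
We know of no other proof. In the extension of the algorithm to rectangular matrices \cite{CLM}, optimality is stated as a conjecture.

\paragraph*{Our Contributions} We reprove the optimality theorem \cite[Theorem~2]{DLM} at full strength, simplifying both parts.
\begin{itemize}
\item We replace the optimization by a verification. OAMP and the competitor are simulated together, without approximation, and the limit of the simulation is a Gaussian channel. The one-line computation \eqref{eq:key} shows that the current OAMP iterate is sufficient for this channel. Optimality is then the Pythagorean theorem. The lifted algorithms, the effective SNR formula, the greedy argument, the monotonicity lemmas and the limit $D\to\infty$ all disappear.
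\item We prove state evolution for $\mY$ itself and for continuous matrix denoisers. The only input is that $\mY$ remains invariant in law under the rotations that fix the signal and the vectors produced so far.
\item We obtain an exact formula for the excess error. In particular, the optimal estimate is asymptotically unique.
\end{itemize}
No result from \cite{DLM} or from the AMP literature is assumed.

\paragraph*{Related Work} Several ingredients are borrowed. The algorithm, the measure $\nu$ and its resolvent formula come from \cite{DLM}. Lemma~\ref{lem:sim} is a form of the divergence-removal step in \cite[Appendix~D]{DLM}, which builds on \cite{CMW,MWu}. The divergence-free denoiser is due to Ma and Ping \cite{MaPing}. For linear regression, Takeuchi \cite{TakLM} and Liu, Huang and Kurkoski \cite{LHK} used sufficient statistics to show that memory does not improve Bayes-optimal OAMP, and \cite{DLM} proves a similar property of the optimal lifted algorithm. Our step is to establish sufficiency jointly with an arbitrary competitor. The proof of state evolution is a version of the conditioning technique of \cite{Bolt,BM}, which was developed for Haar matrices in \cite{RSF,TakEP,Fan}. It reveals one direction at a time, as in \cite{Lu}.

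\paragraph*{Organization} Section~\ref{sec:pre} gives the assumptions and two lemmas, Section~\ref{sec:main} states the theorem, and Section~\ref{sec:proof} proves it. The preliminary results are proved in Appendix~\ref{app:pre} and state evolution in Appendix~\ref{app:se}.

\paragraph*{Notation} Bold symbols have dimension growing with $N$, and sans-serif symbols denote their limiting random variables. On $\R^N$ we use the normalized inner product $\ip{\vu}{\vv}=\vu^\top\vv/N$ and norm $|\vu|=\ip{\vu}{\vu}^{1/2}$. The words ``unit'' and ``orthonormal'' refer to this norm. Functions act entrywise on vectors and spectrally on symmetric matrices. For a measure $\chi$ we write $\chi[\Psi]=\int\Psi\,d\chi$. Both $\pc$ and $\plim$ denote convergence in probability as $N\to\infty$. ``Fixed'' means deterministic and independent of $N$.

\section{Preliminaries}\label{sec:pre}

\subsection{Convergence of High-Dimensional Vectors}
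We write $(\vu_1,\dots,\vu_\ell)\wc(\sU_1,\dots,\sU_\ell)$ if
\[
\frac1N\sum_{i=1}^N h(u_1[i],\dots,u_\ell[i])\pc\E h(\sU_1,\dots,\sU_\ell)
\]
for every $h$ that satisfies $|h(u)-h(u')|\le L\|u-u'\|(1+\|u\|+\|u'\|)$ for some $L$. We call $\vu$ and $\vv$ \emph{equivalent}, written $\vu\simeq\vv$, if $|\vu-\vv|\pc0$. The following facts are standard; short proofs are in Appendix~\ref{app:pre}.

\begin{fact}\label{fact}
Let $\vg$ denote a $\mathcal N(0,\bm I_N)$ vector.
\begin{enumerate}
\item Convergence in $W_2$ implies $\ip{\vu_i}{\vu_j}\pc\E[\sU_i\sU_j]$. It is preserved by entrywise Lipschitz maps and by passing to equivalent vectors.
\item If $(\vu_1,\dots,\vu_\ell)\wc(\sU_1,\dots,\sU_\ell)$ and $\vg$ is independent of these vectors, then $(\vu_1,\dots,\vu_\ell,\vg)\wc(\sU_1,\dots,\sU_\ell,\mathsf G)$ with an independent $\mathsf G\sim\mathcal N(0,1)$.
\item If $\vg$ is independent of $(\vu,\bm M)$, and $|\vu|$ and $\|\bm M\|_{\rm op}$ are bounded in probability, then $\ip{\vg}{\vu}\pc0$ and $\ip{\vg}{\bm M\vg}-\Tr\bm M/N\pc0$.
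\item Suppose that, given a $\sigma$-field $\cG$, the vector $\ve$ is uniform on the unit sphere of a $\cG$-measurable subspace of fixed codimension. Then, on an enlarged probability space, $\ve\simeq\vg$ for some $\vg$ independent of $\cG$.
\end{enumerate}
\end{fact}

\subsection{Signal and Noise Models}
As in \cite{DLM}, algorithms may use side information $\va\in\R^{N\times k}$.

\begin{assumption}\label{as:model}
We have $(\xs;\va)\wc(\Xs;\sA)\sim\pi$, where $\E\Xs^2=1$ and $\E\|\sA\|^2<\infty$. The noise is $\mW=\bm O\bm\Lambda\bm O^\top$, where $\bm O$ is a Haar orthogonal matrix independent of $(\xs;\va)$, and $\bm\Lambda$ is deterministic and diagonal with $\|\bm\Lambda\|_{\rm op}\le C$. The empirical distribution of the eigenvalues converges weakly to a compactly supported law $\mu$ whose density $\mu(\cdot)$ is H\"older continuous on $\R$.
\end{assumption}

With probability tending to one, $\|\mY\|_{\rm op}\le C':=C+\theta+1$. So for continuous $\Psi$, multiplication by $\Psi(\mY)$ preserves equivalence. By eigenvalue interlacing,
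\begin{equation}\label{eq:trace}
\Tr\Psi(\mY)/N\pc\mu[\Psi].
\end{equation}
We call $\Psi$ \emph{trace-free} if it is continuous and $\mu[\Psi]=0$.

\subsection{Spectral Measure in the Signal Direction}
Define
\[
\mathcal H_\mu(\lambda)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\mu(y)}{\lambda-y}\,dy,
\qquad
\phi(\lambda)=\bigl(1-\pi\theta\mathcal H_\mu(\lambda)\bigr)^2+\pi^2\theta^2\mu(\lambda)^2 .
\]
The next lemma is the form of \cite[Lemma~1]{DLM} that we need. It is proved in Appendix~\ref{app:pre}.

\begin{lemma}\label{lem:nu}
There is a compactly supported probability measure $\nu$ such that $\ip{\xs}{\Psi(\mY)\xs}\pc\nu[\Psi]$ for every continuous $\Psi$. The mean of $\nu$ is $\theta$ plus the mean of $\mu$. The function $\phi$ is continuous, and
\begin{equation}\label{eq:rn}
d\mu=\phi\,d\nu .
\end{equation}
\end{lemma}

\subsection{Gaussian Channels}
A \emph{Gaussian channel} is a family $(\Xs,\sS_1,\dots,\sS_n;\sA)$ with $(\Xs;\sA)\sim\pi$ and $\sS_j=\beta_j\Xs+\sZ_j$. Here the noise $(\sZ_1,\dots,\sZ_n)$ is centered Gaussian, possibly degenerate, and independent of $(\Xs;\sA)$. Thus $\beta_j=\E[\Xs\sS_j]$. A channel determines two closed subspaces of $L^2$:
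\[
\cL=\{\text{square-integrable functions of }(\sS_1,\dots,\sS_n;\sA)\},\qquad
\cD=\{\sV\in\cL:\ \E[\sV\sZ_j]=0\text{ for all }j\}.
\]
Elements of $\cD$ are called \emph{divergence-free}.

The \emph{scalar channel} with SNR $\omega\in[0,1)$ has the single observation $\sX=\sqrt\omega\,\Xs+\sqrt{1-\omega}\,\sZ$, where $\sZ\sim\mathcal N(0,1)$. For this channel, let $\mmse(\omega)$ and $\dmmse(\omega)$ be the squared distances from $\Xs$ to $\cL$ and to $\cD$, and put
\begin{equation}\label{eq:phibar}
\varphi(x;a|\omega)=\E[\Xs\mid\sX=x,\sA=a],\qquad
\bar\varphi(x;a|\omega)=\frac{\varphi(x;a|\omega)-bx}{1-b\sqrt\omega},\qquad
b=\frac{\E[\sZ\,\varphi(\sX;\sA|\omega)]}{\sqrt{1-\omega}} .
\end{equation}
At $\omega=0$ both functions equal $\varphi(a|0):=\E[\Xs\mid\sA=a]$, and $\dmmse(0)=\mmse(0)$.

\begin{assumption}\label{as:lip}
The function $\varphi(\cdot\,|\omega)$ is Lipschitz for each $\omega\in[0,1)$.
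\end{assumption}

The following lemma, also proved in Appendix~\ref{app:pre}, is a test for sufficiency that involves only second moments.

\begin{lemma}\label{lem:suff}
Let $\sX$ be one of the observations of a Gaussian channel $(\Xs,\sS_1,\dots,\sS_n;\sA)$. Suppose that, for some $\omega\in(0,1)$,
\begin{equation}\label{eq:test}
\E[\Xs\sX]=\sqrt\omega,\qquad \sqrt\omega\,\E[\sX\sS_j]=\E[\Xs\sS_j]\quad\text{for all }j .
\end{equation}
Then the orthogonal projections of $\Xs$ onto $\cL$ and $\cD$ are $\varphi(\sX;\sA|\omega)$ and $\bar\varphi(\sX;\sA|\omega)$. Their squared distances from $\Xs$ are $\mmse(\omega)$ and $\dmmse(\omega)$. If $\mmse(0)\in(0,1)$, then $\dmmse(\omega)\in(0,1)$.
\end{lemma}

\section{Main Result}\label{sec:main}

\subsection{The Optimal OAMP Algorithm}
We recall the algorithm of \cite{DLM}.

\paragraph*{Typical Case} Suppose that $\theta>0$ and $\mmse(0)\in(0,1)$. For $\rho\in(0,\infty)$ define
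\begin{equation}\label{eq:psistar}
c(\rho)=\mu\Bigl[\frac{\phi}{\phi+\rho}\Bigr],\qquad
\Psi_\star(\lambda;\rho)=1-\frac1{c(\rho)}\,\frac{\phi(\lambda)}{\phi(\lambda)+\rho},\qquad
\mathcal F(\rho)=1-\frac1{c(\rho)}\,\mu\Bigl[\frac1{\phi+\rho}\Bigr].
\end{equation}
Starting from $\omega_0=0$ and $\bar\vv_0=\varphi(\va|0)$, set
\begin{equation}\label{eq:oamp}
\begin{gathered}
\rho_t=\frac1{\dmmse(\omega_{t-1})}-1,\qquad \omega_t=\mathcal F(\rho_t),\\
\vx_t=\frac1{\sqrt{\omega_t}}\Bigl(1+\frac1{\rho_t}\Bigr)\Psi_\star(\mY;\rho_t)\,\bar\vv_{t-1},\qquad
\bar\vv_t=\bar\varphi(\vx_t;\va|\omega_t).
\end{gathered}
\end{equation}
The estimate after $t$ iterations is $\hat\vx_t=\varphi(\vx_t;\va|\omega_t)$. The last claim of Lemma~\ref{lem:suff} and Lemma~\ref{lem:psi} below give $\rho_t\in(0,\infty)$ and $\omega_t\in(0,1)$ for all $t\ge1$, so the recursion is well defined.

\paragraph*{Corner Cases} If $\mmse(0)\in\{0,1\}$ or $\theta=0$, set $\omega_t=0$ and $\hat\vx_t=\varphi(\va|0)$ for all $t$. When $\mmse(0)=1$, this is the zero vector. (When $\theta=0$, the recursion itself gives $\omega_t=0$, so the estimate ignores $\vx_t$.)

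\subsection{The Optimality Theorem}
\begin{definition}\label{def:alg}
An \emph{iterative algorithm} computes, for $t=1,2,\dots$,
\[
\vr_t=\Psi_t(\mY)\,f_t(\vr_1,\dots,\vr_{t-1};\va)+g_t(\vr_1,\dots,\vr_{t-1};\va),\qquad
\hat\vr_t=\psi_t(\vr_1,\dots,\vr_t;\va),
\]
where the $\Psi_t$ are fixed continuous functions and the $f_t,g_t,\psi_t$ are fixed Lipschitz functions.
\end{definition}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:model} and~\ref{as:lip}, for every iterative algorithm and every $t\ge1$, the limits below exist and satisfy
\[
\plim_{N\to\infty}|\hat\vx_t-\xs|^2=\mmse(\omega_t),\qquad
\plim_{N\to\infty}|\hat\vr_t-\xs|^2=\mmse(\omega_t)+\plim_{N\to\infty}|\hat\vr_t-\hat\vx_t|^2 .
\]
In particular,
\begin{equation}\label{eq:opt}
\plim_{N\to\infty}\frac{\|\hat\vr_t-\xs\|^2}{N}\ \ge\ \plim_{N\to\infty}\frac{\|\hat\vx_t-\xs\|^2}{N},
\end{equation}
with equality if and only if $\hat\vr_t\simeq\hat\vx_t$.
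\end{theorem}

Inequality \eqref{eq:opt} is \cite[Theorem~2]{DLM}. That paper also requires $f_t,g_t,\psi_t$ and $\varphi$ to be continuously differentiable, which we do not need.

\section{Proof of the Optimality Theorem}\label{sec:proof}
We record the matrix-vector products of both algorithms in a single list whose limit is a Gaussian channel. We then check that $\vx_t$ passes the test \eqref{eq:test}.

\subsection{Transcripts and State Evolution}
\begin{definition}\label{def:tr}
A \emph{transcript} consists of a list of \emph{queries} and a list of \emph{responses} $\vs_1,\dots,\vs_n$. It is built from two empty lists by a fixed finite sequence of steps of the following kinds.
\begin{itemize}
\item[(Q)] Append a query $\vv=f(\vs_1,\dots,\vs_n;\va)$, where $f$ is Lipschitz and $\sV=f(\sS_1,\dots,\sS_n;\sA)$ is divergence-free for the limiting channel of the current responses.
\item[(R)] Append a response $\vs=\Psi(\mY)\vv$, where $\vv$ is any query already in the list and $\Psi$ is trace-free.
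\end{itemize}
The transcript \emph{computes} a vector if that vector is a fixed Lipschitz function of $(\vs_1,\dots,\vs_n;\va)$.
\end{definition}

The limiting channel in (Q) is supplied by the next proposition, which is proved in Appendix~\ref{app:se} by induction on the number of steps. Every computed vector then has a limit in $\cL$. Define the bilinear form
\[
K_\Psi(\sU,\sV)=\mu[\Psi]\,\E[\sU\sV]+\bigl(\nu[\Psi]-\mu[\Psi]\bigr)\,\E[\Xs\sU]\,\E[\Xs\sV].
\]

\begin{proposition}[State evolution]\label{prop:se}
Every transcript has the following properties.
\begin{itemize}
\item[(a)] $(\xs,\vs_1,\dots,\vs_n;\va)\wc(\Xs,\sS_1,\dots,\sS_n;\sA)$, and the limit is a Gaussian channel.
\item[(b)] If each of $\vu,\vv$ is a query or $\xs$, then $\ip{\vu}{\Psi(\mY)\vv}\pc K_\Psi(\sU,\sV)$ for every continuous $\Psi$.
\end{itemize}
\end{proposition}

For responses $\vs=\Psi(\mY)\vv$ and $\vs'=\Psi'(\mY)\vv'$, the proposition gives
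\begin{equation}\label{eq:moments}
\E[\Xs\sS]=\nu[\Psi]\,\E[\Xs\sV],\qquad \E[\sS\sS']=K_{\Psi\Psi'}(\sV,\sV').
\end{equation}
For any query $\vu$ it also gives $\E[\sU\sS]=K_\Psi(\sU,\sV)=\E[\Xs\sU]\,\E[\Xs\sS]$, because $\mu[\Psi]=0$. So $\sU$ is uncorrelated with the noise in $\sS$, even if $\vs$ was appended after $\vu$. That is,
\begin{equation}\label{eq:stay}
\text{the limit of every query of a transcript lies in the space $\cD$ of that transcript.}
\end{equation}

\begin{remark}
The OAMP algorithms of \cite[Definition~3]{DLM} are transcripts in which (Q) and (R) alternate, because Gaussian integration by parts turns their derivative condition into the condition in (Q). So Proposition~\ref{prop:se} and \eqref{eq:moments} also reprove the state evolution result \cite[Theorem~1]{DLM}.
\end{remark}

\subsection{Simulating an Iterative Algorithm}
\begin{lemma}\label{lem:sim}
Suppose that a transcript computes $\vr_1,\dots,\vr_t$, where $t\ge0$. After one suitable step {\rm(Q)}, followed by finitely many suitable steps {\rm(R)}, it also computes $\vr_{t+1}$.
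\end{lemma}

\begin{proof}
The vector $\bm f=f_{t+1}(\vr_1,\dots,\vr_t;\va)$ is computed, so it has a limit $\mathsf F\in\cL$. Let $\sum_jb_j\sZ_j$ be the projection of $\mathsf F$ onto the span of the noise variables, and put $\vv=\bm f-\sum_jb_j\vs_j$. Since $\E[\sS_j\sZ_i]=\E[\sZ_j\sZ_i]$, we have $\sV\in\cD$. Append $\vv$ as a query.

Write each response as $\vs_j=\Phi_j(\mY)\vu_j$, where $\vu_j$ is a query. Then
\[
\vr_{t+1}=\Psi_{t+1}(\mY)\vv+\sum_jb_j\,(\Psi_{t+1}\Phi_j)(\mY)\vu_j+g_{t+1}(\vr_1,\dots,\vr_t;\va).
\]
Each product on the right has the form $\Phi(\mY)\vu$ for a query $\vu$, and $\Phi(\mY)\vu=(\Phi-\mu[\Phi])(\mY)\vu+\mu[\Phi]\vu$. Append each vector $(\Phi-\mu[\Phi])(\mY)\vu$ as a response. Then every term on the right is computed.
\end{proof}

\subsection{An Identity for the Matrix Denoiser}
\begin{lemma}\label{lem:psi}
Let $\theta>0$, $\rho\in(0,\infty)$ and $\Psi_\star=\Psi_\star(\cdot\,;\rho)$. Then $\Psi_\star$ is trace-free, $\nu[\Psi_\star]=\mathcal F(\rho)\in(0,1)$, and
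\begin{equation}\label{eq:riesz}
\nu[\Psi_\star\Psi]+\rho^{-1}\mu[\Psi_\star\Psi]=\nu[\Psi]\qquad\text{for every trace-free }\Psi .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:rn}, $\mu\{\phi=0\}=0$, so $c=c(\rho)>0$. The definitions \eqref{eq:psistar} and \eqref{eq:rn} give $\mu[\Psi_\star]=0$ and $\nu[\Psi_\star]=\mathcal F(\rho)<1$. Next,
\[
(1+\phi/\rho)\,\Psi_\star=1+\rho^{-1}(1-c^{-1})\,\phi .
\]
Multiply by $\Psi$ and integrate against $\nu$. Since $\nu[\phi\Psi]=\mu[\Psi]=0$, this yields \eqref{eq:riesz}.

Taking $\Psi=\Psi_\star$ gives $\mathcal F(\rho)=\nu[\Psi_\star^2]+\rho^{-1}\mu[\Psi_\star^2]\ge0$. If this were zero, the left side of \eqref{eq:riesz} would vanish for every $\Psi$. But for $\Psi(\lambda)=\lambda-\int y\,d\mu(y)$ the right side is $\theta>0$, by Lemma~\ref{lem:nu}.
\end{proof}

\subsection{Sufficiency of the OAMP Iterate}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
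It is enough to find a transcript with the following property.
\begin{itemize}
\item[$(\ast_t)$] It computes $\vr_1,\dots,\vr_t$ and $\hat\vx_t$. The limit $\hat\sX_t$ of $\hat\vx_t$ is the projection of $\Xs$ onto $\cL$, and $\E(\Xs-\hat\sX_t)^2=\mmse(\omega_t)$.
\end{itemize}
Such a transcript also computes $\hat\vr_t$, which therefore has a limit $\hat{\mathsf R}_t\in\cL$. The theorem then follows from Fact~\ref{fact}(1) and the Pythagorean identity
\[
\E(\hat{\mathsf R}_t-\Xs)^2=\E(\hat\sX_t-\Xs)^2+\E(\hat{\mathsf R}_t-\hat\sX_t)^2 .
\]

\paragraph*{Typical Case} We construct by induction a transcript $\mathcal T_t$, with spaces $\cL_t$ and $\cD_t$, that satisfies $(\ast_t)$ and also:
\begin{itemize}
\item[$(\ast\ast_t)$] It computes $\bar\vv_t$. The limit $\bar\sV_t$ of $\bar\vv_t$ is the projection of $\Xs$ onto $\cD_t$, and $\E(\Xs-\bar\sV_t)^2=\dmmse(\omega_t)$.
\end{itemize}
For $t=0$ take the empty transcript and $\hat\vx_0=\bar\vv_0=\varphi(\va|0)$. Both properties hold, because $\cD_0=\cL_0$ consists of the square-integrable functions of $\sA$.

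Given $\mathcal T_t$, abbreviate $\rho=\rho_{t+1}$, $\omega=\omega_{t+1}$ and $\Psi_\star=\Psi_\star(\cdot\,;\rho)$. By $(\ast\ast_t)$ and the definition of $\rho$,
\[
q:=\E[\Xs\bar\sV_t]=1-\dmmse(\omega_t)=\frac{\rho}{1+\rho}.
\]
Build $\mathcal T_{t+1}$ in three stages. First append the query $\bar\vv_t$. Then perform the steps of Lemma~\ref{lem:sim}. Finally append the response
\[
\vx_{t+1}=\frac1{q\sqrt\omega}\,\Psi_\star(\mY)\,\bar\vv_t ,
\]
which is the next iterate in \eqref{eq:oamp}. The new transcript computes $\vr_1,\dots,\vr_{t+1}$, $\hat\vx_{t+1}$ and $\bar\vv_{t+1}$.

Every query of $\mathcal T_{t+1}$ has its limit in the \emph{old} space $\cD_t$. For the old queries this is \eqref{eq:stay}. For the two new queries it is rule (Q), since they were appended before any new response.

Now let $\vs=\Psi(\mY)\vv$ be any response of $\mathcal T_{t+1}$, old or new. Since $\sV\in\cD_t$ and $\Xs-\bar\sV_t$ is orthogonal to $\cD_t$,
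\[
\alpha:=\E[\Xs\sV]=\E[\bar\sV_t\sV].
\]
Using \eqref{eq:moments}, the relation $q^{-1}-1=\rho^{-1}$, and then \eqref{eq:riesz}, we get
\begin{equation}\label{eq:key}
\sqrt\omega\,\E[\sX_{t+1}\sS]
=\frac{K_{\Psi_\star\Psi}(\bar\sV_t,\sV)}{q}
=\alpha\bigl(\nu[\Psi_\star\Psi]+\rho^{-1}\mu[\Psi_\star\Psi]\bigr)
=\alpha\,\nu[\Psi]
=\E[\Xs\sS].
\end{equation}
Also $\E[\Xs\sX_{t+1}]=\nu[\Psi_\star]/\sqrt\omega=\sqrt\omega$, by \eqref{eq:moments} and Lemma~\ref{lem:psi}. So $\sX_{t+1}$ satisfies \eqref{eq:test}, and Lemma~\ref{lem:suff} gives $(\ast_{t+1})$ and $(\ast\ast_{t+1})$.

\paragraph*{Corner Cases} Applying Lemma~\ref{lem:sim} $t$ times gives a transcript that computes $\vr_1,\dots,\vr_t$. It also computes $\hat\vx_t=\varphi(\va|0)$. For $(\ast_t)$ we need the projection of $\Xs$ onto $\cL$ to be $\E[\Xs|\sA]$. This is clear if $\mmse(0)=0$, since then $\Xs=\E[\Xs|\sA]$. In the other two cases we show that every $\beta_j$ vanishes, so that the responses are independent of $(\Xs;\sA)$ in the limit.

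If $\theta=0$, then $\phi\equiv1$ and $\nu=\mu$, so $\beta_j=0$ by \eqref{eq:moments}. If $\mmse(0)=1$, then $\E[\Xs|\sA]=0$, and we use induction on $j$. If $\beta_1=\dots=\beta_{j-1}=0$, then $\E[\Xs|\sS_1,\dots,\sS_{j-1},\sA]=0$. The query used for $\vs_j$ therefore has $\E[\Xs\sV]=0$, and \eqref{eq:moments} gives $\beta_j=0$.
\end{proof}

\section{Conclusion}
The optimality of OAMP rests on two orthogonality relations. The denoiser $\bar\varphi$ projects the signal onto the divergence-free variables, and the matrix denoiser $\Psi_\star$ satisfies \eqref{eq:riesz}. Together they make the OAMP iterate sufficient, whatever the competitor does. The proof never counts responses. It therefore applies equally to competitors that form any fixed number of matrix-vector products in parallel at each iteration: one performs all the steps (Q) of an iteration before its steps (R). It would be interesting to carry the argument over to the rectangular model of \cite{CLM}.

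\appendix

\section{Proofs of the Preliminary Results}\label{app:pre}

\subsection{Elementary Facts}
\begin{proof}[Proof of Fact~\ref{fact}]
(1) Products of two coordinates are test functions, and so is a test function composed with a Lipschitz map. The claim about equivalent vectors follows from the Cauchy--Schwarz inequality.

(2) For a test function $h$, the map $u\mapsto\E h(u,\mathsf G)$ is again a test function, and $\operatorname{Var}h(u,\mathsf G)\le L'(1+\|u\|^2)$ for some $L'$. Apply Chebyshev's inequality conditionally on $\vu_1,\dots,\vu_\ell$.

(3) Both quantities are conditionally centered, with conditional variances at most $|\vu|^2/N$ and $2\|\bm M\|_{\rm op}^2/N$.

(4) Let $\bm b_1,\dots,\bm b_m$ be a $\cG$-measurable orthonormal basis of the orthogonal complement of the subspace. Take $\vg=N^{-1/2}(\xi\ve+\sum_i\gamma_i\bm b_i)$, where $\xi\sim\chi_{N-m}$ and $\gamma_i\sim\mathcal N(0,1)$ are new independent variables.
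\end{proof}

\subsection{Random Matrix Theory}
\begin{proof}[Proof of Lemma~\ref{lem:nu}]
The direction of $\bm O^\top\xs$ is uniform and $|\xs|\pc1$. So Fact~\ref{fact}(3,4) gives $\ip{\xs}{\Psi(\mW)\xs}\pc\mu[\Psi]$ for continuous $\Psi$. Write $G_\chi(z)=\int(z-\lambda)^{-1}d\chi(\lambda)$. For nonreal $z$, the Sherman--Morrison formula gives
\begin{equation}\label{eq:sm}
\ip{\xs}{(z-\mY)^{-1}\xs}
=\frac{\ip{\xs}{(z-\mW)^{-1}\xs}}{1-\theta\ip{\xs}{(z-\mW)^{-1}\xs}}
\pc\frac{G_\mu(z)}{1-\theta G_\mu(z)},
\end{equation}
where the last denominator is nonzero because $\Im G_\mu(z)\ne0$. By the Stone--Weierstrass theorem, the functions $\lambda\mapsto(z-\lambda)^{-1}$ span a dense subspace of the continuous functions on $[-C',C']$. Hence $\ip{\xs}{\Psi(\mY)\xs}$ has a deterministic limit for every continuous $\Psi$. This limit is a positive linear functional of $\Psi$ that equals $1$ at $\Psi\equiv1$. So it is given by a probability measure $\nu$ on $[-C',C']$. The claim about the means follows from $\ip{\xs}{\mY\xs}=\theta|\xs|^4+\ip{\xs}{\mW\xs}$.

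By \eqref{eq:sm}, $G_\nu=G_\mu/(1-\theta G_\mu)$. Taking imaginary parts gives
\begin{equation}\label{eq:im}
|1-\theta G_\mu(\lambda+i\epsilon)|^2\;\Im G_\nu(\lambda+i\epsilon)=\Im G_\mu(\lambda+i\epsilon).
\end{equation}
For $\lambda$ in a bounded set and $M$ large enough,
\[
G_\mu(\lambda+i\epsilon)=\int_{-M}^M\frac{\mu(\lambda-y)-\mu(\lambda)}{y+i\epsilon}\,dy-2i\,\mu(\lambda)\arctan(M/\epsilon).
\]
By H\"older continuity and dominated convergence, this tends to $\pi\mathcal H_\mu(\lambda)-i\pi\mu(\lambda)$ as $\epsilon\downarrow0$, uniformly in $\lambda$. So the first factor in \eqref{eq:im} converges to $\phi$ locally uniformly, and $\phi$ is continuous.

For a probability measure $\chi$, the measure $-\pi^{-1}\Im G_\chi(\lambda+i\epsilon)\,d\lambda$ is the convolution of $\chi$ with a Cauchy law of scale $\epsilon$, and it converges weakly to $\chi$. Integrate \eqref{eq:im} against a continuous compactly supported function $h$ and let $\epsilon\downarrow0$. This gives $\nu[h\phi]=\mu[h]$, which is \eqref{eq:rn}.
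\end{proof}

\subsection{Gaussian Channels}
\begin{proof}[Proof of Lemma~\ref{lem:suff}]
Taking $\sS_j=\sX$ in \eqref{eq:test} gives $\E\sX^2=1$. So $\sX=\sqrt\omega\,\Xs+\sqrt{1-\omega}\,\sZ$ with $\sZ\sim\mathcal N(0,1)$, and $\sX$ is the observation of a scalar channel with SNR $\omega$. Abbreviate $\varphi=\varphi(\sX;\sA|\omega)$ and $\bar\varphi=\bar\varphi(\sX;\sA|\omega)$.

\paragraph*{Projection onto $\cL$} Put $\sS_j'=\sS_j-\E[\sX\sS_j]\,\sX$. By \eqref{eq:test}, $\sS_j'$ is orthogonal to both $\Xs$ and $\sX$. It is therefore a linear combination of the noise variables that is uncorrelated with $\sZ$. So $(\sS_1',\dots,\sS_n')$ is independent of $(\Xs,\sZ,\sA)$, and $\E[\Xs|\sS_1,\dots,\sS_n,\sA]=\varphi$.

\paragraph*{Projection onto $\cD$} Since $\Xs-\varphi$ is orthogonal to $\sX$ and $\varphi$, we have $\E[\sX\varphi]=\sqrt\omega$ and $\E[\Xs\varphi]=1-\mmse(\omega)$. Hence the constant in \eqref{eq:phibar} is $b=\sqrt\omega\,\mmse(\omega)/(1-\omega)$. The estimator $\sqrt\omega\,\sX$ shows that $\mmse(\omega)\le1-\omega$. So $b\sqrt\omega\le\omega<1$, and $\bar\varphi$ is well defined.

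The choice of $b$ gives $\E[\sZ\bar\varphi]=0$. Each $\sZ_j$ is the sum of $\sS_j'$ and a multiple of $\sZ$, and $\sS_j'$ is centered and independent of $\bar\varphi$. Thus $\bar\varphi\in\cD$. Moreover,
\[
(1-b\sqrt\omega)(\Xs-\bar\varphi)=(\Xs-\varphi)+b\sqrt{1-\omega}\,\sZ ,
\]
and both terms on the right are orthogonal to $\cD$. So $\bar\varphi$ is the projection of $\Xs$ onto $\cD$.

\paragraph*{Distances} The scalar channel itself satisfies \eqref{eq:test}, so $\varphi$ and $\bar\varphi$ are also its two projections. The squared distances are therefore $\mmse(\omega)$ and $\dmmse(\omega)$.

Finally, $\mmse(\omega)\le\dmmse(\omega)\le\mmse(0)$, because $\E[\Xs|\sA]\in\cD\subset\cL$. The Gaussian likelihood is strictly positive, so the law of $\Xs$ given $(\sX,\sA)$ has the same null sets as its law given $\sA$. One is a point mass only if the other is. Hence $\mmse(0)>0$ implies $\mmse(\omega)>0$.
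\end{proof}

\section{State Evolution (Proposition~\ref{prop:se})}\label{app:se}

\subsection{Conditional Rotational Invariance}
Let $\ve_0,\dots,\ve_m$ be orthonormal random vectors, with $m$ fixed. Let $\cG=\sigma(\xs,\va,\ve_0,\dots,\ve_m)$, let $\mP$ be the projector onto the orthogonal complement of these vectors, and let $\mathbb H$ be the group of orthogonal matrices that fix each of them. We call $(\ve_0,\dots,\ve_m)$ a \emph{frame} if the conditional law of $\mY$ given $\cG$ is invariant under $\mY\mapsto\mR\mY\mR^\top$ for all $\mR\in\mathbb H$. We enlarge the probability space whenever auxiliary randomness is needed.

\begin{lemma}\label{lem:frame}
Let $(\ve_0,\dots,\ve_m)$ be a frame and let $\Psi$ be continuous.
\begin{enumerate}
\item If $\ve$ is a $\cG$-measurable unit vector orthogonal to the frame, then $(\ve_0,\dots,\ve_m,\ve)$ is a frame. Moreover, $\ip{\ve}{\Psi(\mY)\ve_i}\pc0$ for all $i$, and $\ip{\ve}{\Psi(\mY)\ve}\pc\mu[\Psi]$.
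\item If $\bm b$ is a fixed linear combination of the frame vectors, then $\mP\Psi(\mY)\bm b=|\mP\Psi(\mY)\bm b|\,\ve$ for a unit vector $\ve$ such that $(\ve_0,\dots,\ve_m,\ve)$ is a frame. Moreover, $\ve\simeq\vg$ for some $\vg\sim\mathcal N(0,\bm I_N)$ independent of $\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work conditionally on $\cG$. Draw $\mR$ from the Haar measure on $\mathbb H$, independently of $\mY$, and put $\mY'=\mR^\top\mY\mR$. By invariance, $\mY'$ is independent of $\mR$ and has the same law as $\mY$. Also $\Psi(\mY)=\mR\Psi(\mY')\mR^\top$.

(1) Appending $\ve$ leaves $\cG$ unchanged and shrinks $\mathbb H$, so the result is a frame. The two inner products equal $\ip{\mR^\top\ve}{\Psi(\mY')\ve_i}$ and $\ip{\mR^\top\ve}{\Psi(\mY')\mR^\top\ve}$. Given $\mY'$, the vector $\mR^\top\ve$ is uniform on the unit sphere in the range of $\mP$. Now apply Fact~\ref{fact}(3,4) and \eqref{eq:trace}.

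(2) Write $\mP\Psi(\mY')\bm b=\tau\ve'$, where $\tau\ge0$ and $\ve'$ is a unit vector in the range of $\mP$, chosen as a function of $\mY'$. Since $\mR$ fixes $\bm b$ and commutes with $\mP$, we have $\mP\Psi(\mY)\bm b=\tau\ve$ with $\ve=\mR\ve'$. This vector is uniform on the unit sphere in the range of $\mP$, so Fact~\ref{fact}(4) provides $\vg$.

Given $(\mY',\ve)$, the matrix $\mR$ is uniform on $\{\mR\in\mathbb H:\mR\ve'=\ve\}$. This law is invariant under left multiplication by any element of $\mathbb H$ that fixes $\ve$. So the law of $\mY=\mR\mY'\mR^\top$ given $(\mY',\ve)$ is invariant under conjugation by those elements. Averaging over $\mY'$ shows that the same holds given $\ve$, which is the frame property.
\end{proof}

\subsection{Induction on the Steps of a Transcript}
\begin{proof}[Proof of Proposition~\ref{prop:se}]
Let $\vv_1,\dots,\vv_p$ be the queries, and put $\vv_0=\xs$ and $\sV_0=\Xs$. We prove (a) and (b) together with a third claim.
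\begin{itemize}
\item[(c)] There is a frame such that each of $\vv_0,\dots,\vv_p,\vs_1,\dots,\vs_n$ is equivalent to a fixed linear combination of the frame vectors, and each frame vector is equivalent to a fixed linear combination of $\vv_0,\dots,\vv_p,\vs_1,\dots,\vs_n$.
\end{itemize}
For the empty transcript, (a) is Assumption~\ref{as:model} and (b) is Lemma~\ref{lem:nu}. For (c) take $\ve_0=\xs/|\xs|$, or any fixed unit vector if $\xs=\bm0$. This is a frame because $\mW$ is rotationally invariant and independent of $(\xs;\va)$.

Assume that (a)--(c) hold, and put $\vz_j=\vs_j-\beta_j\xs$. By \eqref{eq:stay}, which uses only (a) and (b),
\begin{equation}\label{eq:vz}
\E[\sV_i\sZ_j]=0\qquad\text{for }0\le i\le p,\ 1\le j\le n .
\end{equation}
By (c), any vector $\vy$ with $|\vy|$ bounded in probability satisfies
\begin{equation}\label{eq:perp}
\ip{\vy}{\vv_i}\pc0\ \text{ and }\ \ip{\vy}{\vz_j}\pc0\ \text{ for all }i,j
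\quad\Longrightarrow\quad \vy\simeq\mP\vy .
\end{equation}
We now perform one more step.

\paragraph*{Step (Q)} Let $\vv=f(\vs_1,\dots,\vs_n;\va)$ be the new query. Claim (a) is unaffected. Choose constants $c_i$ such that $\sU=\sV-\sum_{i=0}^pc_i\sV_i$ is orthogonal to $\sV_0,\dots,\sV_p$. Put $\vu=\vv-\sum_ic_i\vv_i$ and $\sigma^2=\E\sU^2$. By rule (Q) and \eqref{eq:vz}, $\sU$ is also orthogonal to every $\sZ_j$. So $\vu\simeq\mP\vu$ by \eqref{eq:perp}.

Since $f$ is Lipschitz, (c) shows that $\vu$ is equivalent to a $\cG$-measurable vector. Therefore $\vu\simeq\sigma\ve$ for a $\cG$-measurable unit vector $\ve$ orthogonal to the frame. Lemma~\ref{lem:frame}(1) and (c) give, for every continuous $\Psi$,
\[
\ip{\vu}{\Psi(\mY)\vv_i}\pc0=K_\Psi(\sU,\sV_i),\qquad
\ip{\vu}{\Psi(\mY)\vu}\pc\sigma^2\mu[\Psi]=K_\Psi(\sU,\sU).
\]
By bilinearity, (b) extends to the new query. To preserve (c), append $\ve$ to the frame if $\sigma>0$, and leave the frame unchanged if $\sigma=0$.

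\paragraph*{Step (R)} Let $\vs=\Psi(\mY)\vv$ be the new response. Claim (b) is unaffected. Put $\beta=\nu[\Psi]\,\E[\Xs\sV]$ and $\vz=\vs-\beta\xs$. By (b) and $\mu[\Psi]=0$,
\[
\ip{\vz}{\vv_i}\pc K_\Psi(\sV,\sV_i)-\beta\,\E[\Xs\sV_i]=0\qquad\text{for }0\le i\le p .
\]
All inner products among $\xs,\vs_1,\dots,\vs_n,\vs$ have the form covered by (b). So the Gram matrix of $(\vz_1,\dots,\vz_n,\vz)$ converges to a deterministic positive semidefinite matrix. Its normal equations are solvable, so there are constants $d_j$ and $\sigma\ge0$ such that $\vy=\vz-\sum_jd_j\vz_j$ satisfies $\ip{\vy}{\vz_j}\pc0$ for all $j$ and $|\vy|\pc\sigma$. By \eqref{eq:vz}, also $\ip{\vy}{\vv_i}\pc0$ for all $i$.

By (c), $\mP\xs\simeq\bm0$, $\mP\vz_j\simeq\bm0$, and $\vv\simeq\bm b$ for a fixed linear combination $\bm b$ of the frame vectors. Hence \eqref{eq:perp} and Lemma~\ref{lem:frame}(2) give
\[
\vy\simeq\mP\vy\simeq\mP\Psi(\mY)\bm b\simeq\sigma\ve\simeq\sigma\vg,
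\qquad\text{so that}\qquad
\vs\simeq\beta\xs+\sum_jd_j\vz_j+\sigma\vg ,
\]
where $\vg\sim\mathcal N(0,\bm I_N)$ is independent of $\cG$. The vectors $\xs,\vs_1,\dots,\vs_n$ and the columns of $\va$ are equivalent to $\cG$-measurable vectors. So Fact~\ref{fact}(1,2) gives (a) for the longer list of responses, with
\[
\sS=\beta\Xs+\sum_jd_j\sZ_j+\sigma\mathsf G
\]
and an independent $\mathsf G\sim\mathcal N(0,1)$. This is again a Gaussian channel. To preserve (c), append $\ve$ to the frame if $\sigma>0$, and leave the frame unchanged if $\sigma=0$.
\end{proof}

\end{document}
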